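\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\phihat}{\widehat{\varphi}}
\newcommand{\BB}{Bia{\l}ynicki-Birula}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[\BB{} decomposition for arbitrary groups]{\BB{} decomposition for arbitrary groups and algebraic spaces}
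\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \BB{} decomposition is affine over the fixed locus for every algebraic monoid with zero and dense unit group, and for every algebraic space. No reductivity, finiteness or separation assumption is needed. For separated targets we replace the monoid by any separated $\G$-scheme of finite type and determine exactly when the limit map is affine.

We also prove a converse. If $\G$ is not linearly reductive, then every affine scheme of finite type with an action of the monoid is, up to a linear factor, the decomposition of an action on an affine space. This answers a question of Jelisiejew and Sienkiewicz on the smoothness of the limit map.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\BB{}~\cite{BB} sorted the points of a smooth $\Gm$-variety $X$ by their limits and showed that the resulting cells are affine space bundles over the fixed locus. Following Drinfeld~\cite{Dri}, one views the union of the cells as the space of equivariant maps $\A^1\to X$. More generally, let $\G$ be a group scheme of finite type over a field $k$. For a $\G$-scheme $Y$ and a $\G$-algebraic space $X$ put
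\[
  \D_{X,Y}(S)=\left\{\varphi\colon Y\times S\to X \mid \varphi \text{ is $\G$-equivariant}\right\},
\]
where the $k$-scheme $S$ carries the trivial action.

Jelisiejew and Sienkiewicz take for $Y$ an affine, geometrically integral monoid $\Gbar$ with zero and with unit group $\G$. They prove that $\D_{X,\Gbar}$ is represented by a scheme $X^+$ and that the \emph{limit map} $\pi_X\colon X^+\to X^{\G}$, $\varphi\mapsto\varphi(0)$, is affine. In~\cite[Theorem~1.1]{JS19} the group is linearly reductive and $X$ is locally of finite type. In the sequel~\cite[Theorem~1.1]{JS21}, the strongest result known to us, $X$ is a Noetherian scheme and $\Gbar$ is a \emph{Kempf monoid}: its zero is the limit of a central one-parameter subgroup. Reductive monoids with zero are Kempf. The monoid of matrices $\left(\begin{smallmatrix}a&b\\0&a^2\end{smallmatrix}\right)$ is not.

The purpose of this article is to find the exact range in which the limit map is affine. By a \emph{monoid} we mean a separated monoid scheme $\Gbar$ of finite type over $k$ with dense unit group $\G$. It may be non-affine, reducible or non-reduced. We call $e\in\Gbar(k)$ \emph{attracting} if over $\kbar$ it lies in the closure of every left $\G$-orbit. A zero is attracting. Over $\kbar$, every affine monoid with reductive unit group has an attracting point, since invariant functions separate closed orbits. If $\HH\subset\G$ is the stabilizer of a point $e\in\Gbar(k)$, then evaluation at $e$ gives a limit map $\pi_X\colon\D_{X,\Gbar}\to X^{\HH}$.

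\begin{theorem}[Existence and affineness]\label{thm:main}
Let $\Gbar$ be a monoid with an attracting point $e$, and let $X$ be any $\G$-algebraic space over $k$. Then $\D_{X,\Gbar}$ is represented by an algebraic space $X^+$, and $\pi_X\colon X^+\to X^{\HH}$ is affine. If $X$ is a scheme, or is locally of finite type, then so is $X^+$.

Conversely, if $e\in\Gbar(k)$ is not attracting, then $\pi_X$ fails to be affine for some separated $\G$-scheme $X$ of finite type.
\end{theorem}

Here $X$ need not be locally Noetherian or even quasi-separated. Disconnected groups, about which~\cite{JS19} asks, are included. The remaining assumptions cannot be dropped. Without an attracting point, or for a monoid with zero which is not of finite type, even $\D_{\mathbb{P}^1,\Gbar}$ may fail to be representable, see Example~\ref{ex:nonrep}.

As in~\cite{Dri,JS19}, the theorem comes from a comparison with a formal functor. The orbit $F\simeq\G/\HH$ of an attracting point is closed. Let $F_n$ be its $n$-th infinitesimal neighbourhood.

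\begin{theorem}[Algebraization]\label{thm:alg}
If $e$ is attracting, then the restriction $\D_{X,\Gbar}\to\lim_n\D_{X,F_n}$ is an isomorphism for every $\G$-algebraic space $X$.
\end{theorem}

For separated $X$, affineness does not depend on the multiplication of $\Gbar$ at all. Only the closed orbits matter.

\begin{theorem}[Arbitrary source]\label{thm:general}
Let $Y$ be a separated $\G$-scheme of finite type and $y_1,\ldots,y_r\in Y(k)$, where $r\geq1$. The following are equivalent.
\begin{enumerate}
\item Every closed orbit in $Y_{\kbar}$ contains one of the $y_i$.
\item For every separated $\G$-algebraic space $X$, the evaluation $\D_{X,Y}\to X^r$ at $y_1,\ldots,y_r$ is an affine morphism.
\end{enumerate}
\end{theorem}

This applies, for example, to spherical varieties and to null cones in any characteristic. It fails for non-separated $X$, see Example~\ref{ex:node}.

Now suppose that $X$ is smooth. For linearly reductive $\G$, the limit map is an affine space bundle~\cite[Theorem~1.5]{JS19}. The introduction of~\cite{JS21} leaves open whether it is smooth for other groups. We show that it is not, and that affineness is essentially the only constraint.

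\begin{theorem}[Universality]\label{thm:univ}
Let $k=\kbar$ and let $\Gbar$ be an integral affine monoid with zero such that $\G$ is not linearly reductive. For every affine $\Gbar$-scheme $Z$ of finite type, there exist a $\G$-action on an affine space $X=\A^N$ and a $\Gbar$-representation $V$ such that $X^+\simeq Z\times V$ as $\Gbar$-schemes. If $\G$ is reductive, one can take $V=0$.
\end{theorem}

\begin{corollary}\label{cor:smooth}
Let $k=\kbar$ and let $\Gbar$ be an integral affine monoid with zero. The following are equivalent.
\begin{enumerate}
\item The group $\G$ is linearly reductive.
\item The map $\pi_X$ is smooth for every smooth $\G$-variety $X$.
\item The map $\pi_X$ is flat for every $\G$-action on an affine space $X$.
\end{enumerate}
\end{corollary}

The idea behind Theorem~\ref{thm:alg} is visible for $\Gbar=\A^1$. Let $\phihat\in X(R[[u]])$ be a formal equivariant family over a ring $R$. Its algebraization must be given by
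\[
  \varphi(u)=c^{-1}\cdot\phihat(cu).
\]
The right hand side makes sense as a loop in $X(R[u]((c)))$, and this loop does not change when $c$ is rescaled. We prove that such loops are constant. Flat descent is not available, since $R\to R((c))$ need not be flat. Instead we extract coefficients, which takes the place of a Reynolds operator. For Theorem~\ref{thm:general} there may be no contracting one-parameter subgroup. We use instead a loop in $\G$ that moves a general point of $Y$ towards a closed orbit, and then argue by Noetherian induction.

Representability for targets locally of finite type is known in further cases, through mapping stacks~\cite{AHR,HLP} and, over a base, through equivariant atlases~\cite{Ric,May}. What we add is the affineness of the limit map in its full range, the absence of finiteness conditions on $X$, and Theorem~\ref{thm:univ}. We use neither the local structure theorem of~\cite{AHR}, on which~\cite{JS19} relies, nor the Tannaka duality for stacks~\cite{HR} used in~\cite{JS21}. Formal functors, Laurent series and formal gluing already appear in Drinfeld's proof for $\Gm$. Recovering a point from the pullback of a quasi-affine cover is a device from Tannaka duality, see~\cite{Bha}. The prototype of Corollary~\ref{cor:smooth} is the characterization of linearly reductive groups by the smoothness of fixed loci, due to Fogarty and Norman~\cite{FN}.

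Section~\ref{sec:prelim} collects facts on equalizers and fixed points, and Section~\ref{sec:loops} treats loops. Theorems~\ref{thm:main} and~\ref{thm:alg} are proved in Section~\ref{sec:alg}, Theorem~\ref{thm:general} in Section~\ref{sec:general}, and Theorem~\ref{thm:univ} in Section~\ref{sec:smooth}.

\section{Preliminaries}\label{sec:prelim}

Algebraic spaces are as in~\cite{SP}. They are fpqc sheaves~\cite[Tag~0APL]{SP}, hence so are the functors $\D_{X,Y}$. Therefore, whether a map between our functors is affine, a closed immersion or an isomorphism can be checked over $\kbar$.

If $V\to S$ is smooth of finite presentation and has a section, we write $V^0$ for the union of the connected components of the fibers that meet the section. It is open and has geometrically integral fibers~\cite[15.6.5]{EGA}. We also need two results of Bhatt.

\begin{theorem}[{\cite[Theorems~1.1 and~1.4]{Bha}}]\label{thm:bhatt}
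Let $X$ be a quasi-separated algebraic space, $A$ a ring and $I\subset A$ an ideal.
\begin{enumerate}
\item If $A$ is $I$-adically complete, then $X(A)=\lim_n X(A/I^n)$.
\item Let $I$ be finitely generated and let $A\to A'$ satisfy $A/I\otimes^{L}_{A}A'\simeq A/I$. Then maps $\Spec A'\to X$ and $\Spec A\setminus V(I)\to X$ which agree on $\Spec A'\setminus V(IA')$ come from a unique map $\Spec A\to X$.
\end{enumerate}
\end{theorem}
In~\cite{Bha} the space $X$ is also quasi-compact. This makes no difference, as all maps involved land in a quasi-compact open subspace.

The equalizer of two maps from a scheme $T$ to an algebraic space is a scheme, and its map to $T$ is a monomorphism locally of finite type.

\begin{lemma}\label{lem:closed}
Let $W$ and $S$ be $k$-schemes.
\begin{enumerate}
\item For a closed subscheme $E\subset W\times S$, the condition $E_{S'}=W\times S'$ on $S'\to S$ is represented by a closed subscheme of $S$.
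\item The equalizer of $a,b\colon W\times S\to X$ is a closed subscheme if $X$ is separated, or if $a$ and $b$ agree on a closed subscheme with nilpotent ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may take $W$ and $S$ affine. Expand the equations of $E$ in a $k$-basis of $\cO(W)$. The coefficients generate the required ideal.

In (2) the separated case is clear. In the other case, \'etale locally $a$ and $b$ lift to an affine \'etale chart $U\to X$, in such a way that the lifts agree on the given subscheme. Since $U$ is open in $U\times_XU$, the lifts have the same equalizer as $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:krull}
Let $Y$ be a smooth $k$-scheme and let $Y_n$ be the infinitesimal neighbourhoods of $y\in Y(k)$. If two maps $a,b\colon Y\times S\to X$ agree on every $Y_n\times S$, then they agree on an open neighbourhood of $y\times S$.
\end{lemma}
\begin{proof}
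The claim is \'etale local on $S$, so we may assume that $a_{|y\times S}$ lifts to an affine \'etale chart $U\to X$. The fiber product of $a^{-1}U$ and $b^{-1}U$ over $Y\times S$ is \'etale over $Y\times S$ and has a section $\Sigma$ over $y\times S$. After shrinking $S$ to some $\Spec R$, choose in it an affine open $V=\Spec B$ in which $\Sigma=V(I)$ is the whole preimage of $y\times S$. The two lifts $\tilde a,\tilde b\colon V\to U$ agree on $\Sigma$, hence on each $V(I^n)$. So for $w\in\cO(U)$ the function $f=\tilde a^*w-\tilde b^*w$ lies in $\bigcap_n I^n$.

Both $V$ and $f$ are defined over a finitely generated subalgebra $R_0\subset R$, say by $B_0\supset I_0$. As $B_0/I_0^n$ is flat over $R_0$, it injects into $B/I^n$. By Krull's intersection theorem in $B_0$, the function $f$ vanishes near $\Sigma$. Every neighbourhood of $\Sigma$ in $V^0$ is schematically dense in each fiber, hence in $V^0$~\cite[11.10.10]{EGA}. Thus all the functions $f$ vanish on $V^0$, and $a=b$ on the image of $V^0$.
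\end{proof}

The next lemma follows the argument of~\cite[Proposition~1.2.2]{Dri}.

\begin{lemma}\label{lem:fixed}
Let a group scheme $\HH$ of finite type act on an algebraic space $X$. Then $X^{\HH}$ is an algebraic space, and $X^{\HH}\to X$ is a monomorphism locally of finite type. It is a closed immersion if $X$ is separated, and $X^{\HH}$ is a scheme if $X$ is.
\end{lemma}
\begin{proof}
By fppf descent we may extend $k$ finitely. So assume that the reduced identity component $\HH'$ is a smooth subgroup and that all points of the finite scheme $\HH/\HH'$ are rational.

By Lemma~\ref{lem:closed}, the locus $X'\subset X$ fixed by all infinitesimal neighbourhoods of $1\in\HH'$ is closed. By Lemma~\ref{lem:krull}, the stabilizer of any $x\in X'(S)$ contains an open neighbourhood $O$ of $1\times S$ in $\HH'\times S$. The multiplication $O\times_SO\to\HH'\times S$ is smooth and surjective, so $X'=X^{\HH'}$.

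Such an $x$ is fixed by $\HH$ exactly when its orbit map $\HH/\HH'\times S\to X$ equals the constant map $x$. Imposing this at the finitely many reduced points of $\HH/\HH'$ gives a monomorphism locally of finite type. The remaining condition is closed by Lemma~\ref{lem:closed}. The last two claims follow from Lemma~\ref{lem:closed} and~\cite[Tag~0418]{SP}.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $Y$ be a $\G$-scheme of finite type whose underlying space is the orbit of a point $y\in Y(k)$ with stabilizer $\HH$. Then the evaluation $\D_{X,Y}\to X^{\HH}$ is affine for every $\G$-algebraic space $X$.
\end{lemma}
\begin{proof}
Assume $k=\kbar$ and put $d=\dim Y$. Let $T\subset Y$ be the finite local subscheme cut out by a system of parameters at $y$. The action $\G\times Y\to Y$ is flat, and its fibers are copies of $\G$, so they are Cohen--Macaulay. The subscheme $\G\times T$ is locally given by $d$ equations, and its fibers over $Y$ have dimension $\dim\HH=\dim\G-d$. So the equations form a regular sequence on the fibers, and $\G\times T\to Y$ is faithfully flat.

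By descent, $\D_{X,Y}(S)$ is the set of maps $\psi\colon T\times S\to X$ satisfying $\psi(gt)=g\psi(t)$ on $W\times S$, where $W=\{(g,t)\in\G\times T\mid gt\in T\}$. The ideal of $\HH\times y$ in $W$ is nilpotent. By Lemma~\ref{lem:closed}, the functor $\D_{X,Y}$ is closed in $\mathrm{Hom}(T,X)\times_XX^{\HH}$. Finally, $\mathrm{Hom}(T,X)\to X$ is affine, because its pullback to an affine \'etale chart $U$ is the affine scheme $\mathrm{Hom}(T,U)$.
\end{proof}

\section{Constant loops}\label{sec:loops}

Let $R$ be any $k$-algebra. Put $K=R((c))$ and $K'=R[h^{\pm1}]((c))$. Let $\iota\colon K\to K'$ be the inclusion and $\alpha\colon K\to K'$ the substitution $c\mapsto hc$. A loop $\xi\in X(K)$ is \emph{invariant} if $\iota(\xi)=\alpha(\xi)$, and \emph{constant} if it comes from $X(R)$.

\begin{proposition}\label{prop:loops}
Let $X$ be an algebraic space.
\begin{enumerate}
\item The map $X(R)\to X(K)$ is injective.
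\item If $X$ is quasi-separated, then every invariant loop is constant.
\item If $X$ is separated and $\xi\in X(K)$, there is an ideal $\mathfrak a\subset R$ such that, for every $R$-algebra $R'$, the image of $\xi$ in $X(R'((c)))$ is constant if and only if $\mathfrak aR'=0$.
\end{enumerate}
\end{proposition}

Let $\ell_m\colon K'\to K$ extract the coefficient of $h^m$. It is $K$-linear with respect to $\iota$. The map $\ell_0\iota$ is the identity, and $\ell_0\alpha$ takes the constant term. Hence for every $R$-module $N$ we have
\begin{equation}\label{eq:equalizer}
  N=\mathrm{eq}\left(N\otimes_RK\rightrightarrows N\otimes_RK'\right).
\end{equation}
Let $\cF$ be a quasi-coherent sheaf on $X$. Given a map $\Spec A\to X$, write $\cF(A)$ for the pulled back module. An invariant loop makes $\iota$ and $\alpha$ maps over $X$, so they induce $\iota,\alpha\colon\cF(K)\to\cF(K')$. We denote their equalizer by $\cF_0$.

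\begin{lemma}\label{lem:sheaves}
Let $X$ be quasi-compact and quasi-separated, and let $\xi\in X(K)$ be invariant. Then $\cF_0\otimes_RK\to\cF(K)$ is bijective for every quasi-coherent $\cF$.
\end{lemma}
\begin{proof}
\emph{Homogeneous components.} Identify $\cF(K')$ with $\cF(K)\otimes_{K}K'$ through $\iota$. For $n\in\cF(K)$ put $n^{(m)}=(1\otimes\ell_m)\alpha(n)$. We claim that $c^{-m}n^{(m)}\in\cF_0$.

Write $\alpha(n)=\sum_j\beta_j(h,c)\,\iota(n_j)$ and let $K''=R[h^{\pm1},h_1^{\pm1}]((c))$. The substitutions $(h,c)\mapsto(h_1,hc)$ and $(h,c)\mapsto(hh_1,c)$ are maps $K'\to K''$ over $X$, and they have the same composite with $\alpha$. So in $\cF(K'')=\cF(K')\otimes_{K'}K''$ we have
\[
  \sum_j\beta_j(h_1,hc)\,\alpha(n_j)=\sum_j\beta_j(hh_1,c)\,\iota(n_j).
\]
The coefficients of $h_1^m$ give $\alpha(n^{(m)})=h^m\iota(n^{(m)})$, which is the claim.

\emph{Generation.} Let $L\subset\cF(K)$ be a submodule with generators $n_1,\ldots,n_r$ such that $\alpha(n_i)=\sum_j\beta_{ij}\,\iota(n_j)$ for some $\beta_{ij}\in K'$. We claim that finitely many elements of $\cF_0$ generate $L$.

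Setting $h=1$ gives $n_i=\sum_j\beta_{ij}(1,c)\,n_j$. Also $n_i^{(m)}=\sum_j\ell_m(\beta_{ij})\,n_j$ lies in $L$. For large $M$, all the series
\[
  \varepsilon_{ij}=\beta_{ij}(1,c)-\sum_{|m|\leq M}\ell_m(\beta_{ij})
\]
lie in $cR[[c]]$. Then $\sum_{|m|\leq M}n_i^{(m)}=n_i-\sum_j\varepsilon_{ij}n_j$, and the matrix $1-\varepsilon$ is invertible. So the elements $c^{-m}n_i^{(m)}$ with $|m|\leq M$ generate $L$.

\emph{Conclusion.} The lemma is compatible with filtered colimits, so we may assume that $\cF$ is finitely presented~\cite[Tag~07V9]{SP}. The previous step, applied to $L=\cF(K)$, gives a surjection $K^r\to\cF(K)$ sending the basis into $\cF_0$. Its kernel $L$ is finitely generated, and $\alpha(L)$ lies in the kernel of $K'^r\to\cF(K')$, which is $K'\iota(L)$. The same step, applied to the sheaf $\cO_X^r$, shows that $L$ is generated by vectors in $R^r$. Thus $\cF(K)=N\otimes_RK$ for a quotient $N$ of $R^r$, compatibly with $\iota$ and $\alpha$. By~\eqref{eq:equalizer} we have $N=\cF_0$.
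\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
(1) Suppose that two $R$-points agree over $K$. Then $\Spec K$ maps to a quasi-compact open subscheme $E$ of their equalizer, and $E\to\Spec R$ is a monomorphism of finite type. Let $R\to V$ be a map to a valuation ring. The map $V\to V((c))$ is faithfully flat, being torsion-free and split as a map of modules. The monomorphism $E_V\to\Spec V$ acquires a section over $V((c))$, so it is an isomorphism. By the valuative criterion $E\to\Spec R$ is proper, hence a closed immersion. Its ideal vanishes in $K$, so it is zero.

(2) We may assume that $X$ is quasi-compact. Choose an \'etale surjection $p\colon U\to X$ with $U$ affine. It is quasi-compact and separated, hence quasi-affine by Zariski's main theorem. So $U$ is open in $\Spec_X\mathcal B$, where $\mathcal B=p_*\cO_U$. Let $\mathcal J\subset\mathcal B$ be an ideal of the complement, and put $Q=\Spec\mathcal B_0\setminus V(\mathcal J_0\mathcal B_0)$. Lemma~\ref{lem:sheaves}, applied to $\mathcal B$ and $\mathcal J$, gives
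\[
  U\times_X\Spec K=Q\times_{\Spec R}\Spec K.
\]
The map $R\to K$ is split as a map of modules, so it is universally injective and surjective on spectra. \'Etaleness descends along universally injective maps~\cite[Tag~08XE]{SP}. Hence $Q\to\Spec R$ is \'etale and surjective.

Let $\Spec R_1$ be a finite disjoint union of affine open subschemes of $Q$ which surjects onto $\Spec R$. By construction, the map $\cO(U)\to R_1\otimes_RK$ has the same composites with $1\otimes\iota$ and $1\otimes\alpha$. By~\eqref{eq:equalizer} it lands in $R_1$. We obtain $x_1\in X(R_1)$ which equals $\xi$ over $R_1\otimes_RK$. The two pullbacks of $x_1$ to $R_2=R_1\otimes_RR_1$ agree over $R_2((c))$, so they agree by (1). Thus $x_1$ descends to a point of $X(R)$, whose image in $X(K)$ is $\xi$.

(3) The equalizer of $\iota(\xi)$ and $\alpha(\xi)$ is given by an ideal of $K'$. Let $\mathfrak a$ be generated by the coefficients of its elements, and apply (2).
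\end{proof}

\section{Algebraization and representability}\label{sec:alg}

We begin with $\Gm$. The following lemma lets us avoid assuming quasi-separatedness. It is an instance of the space of connected components of fibers, see~\cite[6.8]{LMB} and~\cite{Rom}.

\begin{lemma}\label{lem:qs}
Let $X$ be a $\Gm$-algebraic space and $U\to X$ an affine \'etale chart. Then $U\to X$ factors through an equivariant \'etale map $X'\to X$ with $X'$ quasi-compact and quasi-separated.
\end{lemma}
\begin{proof}
The action gives a smooth equivariant map $P=\Gm\times U\to X$. The scheme $P\times_XP$ is separated, and it is smooth over $P$ through the first projection. Apply the construction $V^0$ to a quasi-compact neighbourhood of the diagonal and shrink the result. This gives a quasi-compact open neighbourhood $W$ of the diagonal with geometrically irreducible fibers over $P$.

Let $\mathcal R\subset P\times_XP$ be the image of $\{(p,p',p'')\mid(p,p''),(p',p'')\in W\}$ under the projection to $(p,p')$. It is open and quasi-compact. Two geometric points are related by $\mathcal R$ exactly when they lie in the same connected component of a geometric fiber of $P\to X$. So $\mathcal R$ is a smooth, $\Gm$-stable equivalence relation, and $X'=P/\mathcal R$ is quasi-compact and quasi-separated. The map $X'\to X$ is smooth and has open diagonal, so it is \'etale.
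\end{proof}

Let $\A^1_n=\Spec k[u]/(u^{n+1})$.

\begin{proposition}\label{prop:line}
For every $\Gm$-algebraic space $X$ and every $k$-scheme $S$, the restriction $\D_{X,\A^1}(S)\to\lim_n\D_{X,\A^1_n}(S)$ is bijective.
\end{proposition}
\begin{proof}
Take two families with the same restrictions. The largest open subscheme on which they agree is $\Gm$-stable. It contains $0\times S$ by Lemma~\ref{lem:krull}, so it is all of $\A^1\times S$. This proves injectivity, and it makes surjectivity \'etale local on $S$.

Let $(\varphi_n)$ be a compatible system over $S=\Spec R$. We may assume that $\varphi_0$ lifts to an affine \'etale chart $U$. Then all $\varphi_n$ lift compatibly to $U$, hence to the space $X'$ of Lemma~\ref{lem:qs}. The lifts to $X'$ are equivariant. Indeed, as $X'\to X$ is \'etale, equivariance holds on an open subscheme of $\Gm\times\A^1_n\times S$. Over a geometric point of $S$ this open set is a stabilizer, so it is an open subgroup of $\Gm$, hence all of $\Gm$. Thus we may assume that $X=X'$.

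By Theorem~\ref{thm:bhatt}(1), the system defines $\phihat\in X(R[[v]])$, and
\begin{equation}\label{eq:formalequiv}
  \phihat(hv)=h\cdot\phihat(v)\quad\text{in }X(R[h^{\pm1}][[v]]).
\end{equation}
Substituting $v=cu$ shows that the loop $c^{-1}\cdot\phihat(cu)\in X(R[u]((c)))$ is invariant. By Proposition~\ref{prop:loops}(2), it equals a point $\varphi\in X(R[u])$.

By Proposition~\ref{prop:loops}(1), identities for $\varphi$ may be checked after adjoining Laurent series in $c$. There~\eqref{eq:formalequiv} gives $\varphi(hu)=c^{-1}\phihat(chu)=h\varphi(u)$. Modulo $u^{n+1}$ we have $\varphi(u)=c^{-1}\varphi_n(cu)=\varphi_n(u)$. So $\varphi$ is equivariant and restricts to $(\varphi_n)$.
\end{proof}

To pass to a general monoid we need a contracting line. Unlike the one in~\cite{JS21}, it need not be central.

\begin{lemma}\label{lem:kempf}
Let $k=\kbar$, let $e\in\Gbar(k)$ be attracting, and let $F$ be its orbit. There is a one-parameter subgroup of $\G$ which extends to a map $\lambda\colon\A^1\to\Gbar$ with $\lambda(0)\Gbar\subset F$ as sets.
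\end{lemma}
\begin{proof}
We may assume that $\Gbar$ is reduced. The orbit $F$ is the only closed left orbit, so $Fg=F$ for all $g\in\G(k)$. By density, $F$ is a two-sided ideal. Like every algebraic semigroup, it contains an idempotent~\cite[Proposition~2.1]{Bri}. In a monoid with dense unit group, every idempotent lies in the closure of a maximal torus $T$~\cite[Theorem~2.14]{Bri}. So some $\tau\in T(k((c)))$ has a limit in $F$ at $c=0$. Write $\tau=\lambda(c)\tau'$ with $\lambda$ a cocharacter and $\tau'\in T(k[[c]])$. Then $\lambda(0)$ exists and lies in the ideal $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume $k=\kbar$ and take $\lambda$ from Lemma~\ref{lem:kempf}. Put $P=\Gbar\times S$ and $P_m=F_m\times S$. Let $\varphi_m\colon P_m\to X$ be a compatible system of $\G$-equivariant maps.

\emph{Existence and uniqueness of a $\lambda$-equivariant extension.} The action $(u,z)\mapsto\lambda(u)z$ of $\A^1$ on $P$ preserves each $P_m$, because $\Gm$ does. As $\Gbar$ is Noetherian, it sends $\A^1_n\times P$ into $P_m$ for $m\gg n$. Apply Proposition~\ref{prop:line}, with parameter scheme $P$, to the maps $(u,z)\mapsto\varphi_m(\lambda(u)z)$. We obtain an equivariant map $\Phi\colon\A^1\times P\to X$. The uniqueness in that proposition gives
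\[
  \Phi(u,\lambda(t)z)=\Phi(tu,z)\ \text{ for }t\in\Gm,\qquad
  \Phi(u,z)=\varphi_m(\lambda(u)z)\ \text{ for }z\in P_m.
\]
So $\varphi=\Phi(1,-)$ is $\lambda$-equivariant and extends all $\varphi_m$. Any such extension $\varphi'$ satisfies $\varphi'(\lambda(u)z)=\Phi(u,z)$, again by uniqueness. Hence $\varphi'=\varphi$.

\emph{Equivariance for $\G$.} The maps $\varphi(g\lambda(u)z)$ and $g\varphi(\lambda(u)z)$ agree on each $\A^1_n\times\G\times P$. By Lemma~\ref{lem:krull}, they agree on an open neighbourhood $O$ of $0\times\G\times P$. Let $\Omega\subset\G\times P$ be the image of $O\cap\{u\neq0\}$ under the smooth map $(u,g,z)\mapsto(g\lambda(u),z)$. By $\lambda$-equivariance, $\varphi(gz)=g\varphi(z)$ holds on $\Omega$.

Each geometric fiber of $O\to P$ meets every irreducible component of $\A^1\times\G$. So each geometric fiber of $\Omega\to P$ is dense in $\G$. Consequently the open subscheme
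\[
  \{(g',g,z)\in\G\times\G\times P\mid (g'g,z)\in\Omega,\ (g',gz)\in\Omega\}
\]
is faithfully flat over $\G\times P$ through $(g,z)$. On it we have $g'\varphi(gz)=\varphi(g'gz)=g'g\varphi(z)$. By descent, $\varphi$ is $\G$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:fixed} and~\ref{lem:orbit}, each $\D_{X,F_n}$ is affine over the algebraic space $X^{\HH}$. Hence so is their limit, which is $\D_{X,\Gbar}$ by Theorem~\ref{thm:alg}. If $X$ is a scheme, then so are $X^{\HH}$ and $X^+$. If $X$ is locally of finite type, then $\D_{X,\Gbar}$ commutes with filtered colimits of rings, so $X^+$ is locally of finite type. The converse is a case of Theorem~\ref{thm:general}, proved below.
\end{proof}

The monoid acts on $X^+$ by $(g\varphi)(z)=\varphi(zg)$.

\begin{remark}
We also recover the finiteness statement of~\cite{JS21}. Suppose that $e=0$, that $\G$ is schematically dense in $\Gbar$, and that $X$ is locally Noetherian. By Lemma~\ref{lem:closed}(2), evaluation at $1$ is a formally unramified map $X^+\to X$. So the conormal sheaf of $X^{\G}$ in $X^+$ is a quotient of that of $X^{\G}\to X$, hence is of finite type. Over $\kbar$, the line $\lambda$ gives $(\pi_X)_*\cO_{X^+}$ an $\mathbb N$-grading with degree zero part $\cO_{X^{\G}}$. By the graded Nakayama lemma, $\pi_X$ is of finite type.
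\end{remark}

\begin{example}\label{ex:nonrep}
Let $\Gbar=\A^2$ with the product $(a,b)(a',b')=(aa',b'+a'b)$. Each point $(0,b)$ is a closed left orbit, so no point is attracting. The group $\G=\{a\neq0\}$ acts on $X=\mathbb P^1$ by $x\mapsto ax/(1+bx)$. For a geometric point $x\neq0$, the orbit map has a base point at $(0,-1/x)$. For nilpotent $x$ it extends to $\Gbar$, as $\sum_n(-1)^nab^nx^{n+1}$. So $\D_{X,\Gbar}$ is the formal completion of $\mathbb P^1$ at $0$, which is not an algebraic space.

The same product makes $\Gbar'=\Spec k[a,ab,ab^2,\ldots]$ a monoid scheme with zero and with dense unit group $\G$. It receives an equivariant map from $\Gbar$, and the series above is defined on it. Hence $\D_{X,\Gbar'}$ is the same non-representable functor.
\end{example}

\section{Equivariant maps from arbitrary $\G$-schemes}\label{sec:general}

Until the proof of Theorem~\ref{thm:general}, assume that $k=\kbar$. Let $Y$ be a separated $\G$-scheme of finite type. Let $F\subset Y$ be a closed $\G$-stable subscheme which meets every non-empty closed $\G$-stable subset. We write $I_F$ for its ideal and $F_n$ for its infinitesimal neighbourhoods. The next lemma replaces the line $\lambda$.

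\begin{lemma}\label{lem:arcs}
Suppose that $Y\setminus F\neq\emptyset$. Then there exist a non-empty scheme $Q=\Spec C$, a flat map of finite type $q\colon Q\to Y\setminus F$, and a loop $\gamma\in\G(C((c)))$ with the following property. The point $\gamma\cdot q$ factors through an affine open $\Spec A\subset Y$, and the corresponding map $\theta\colon A\to C((c))$ satisfies $\theta(I_F^n)\subset c^{n-N}C[[c]]$ for some $N$ and all $n\geq0$.
\end{lemma}
\begin{proof}
Let $\eta\notin F$ be a generic point of $Y$, and let $L$ be an algebraic closure of $\kappa(\eta)$. The closure of the orbit of $\eta$ in $Y_L$ meets $F_L$. Otherwise we could spread this closure out and specialize it to a non-empty closed stable subscheme of $Y$ disjoint from $F$.

Hence there are a smooth affine curve $\Gamma$ over $L$, a point $p\in\Gamma$, and a map $\gamma_0\colon\Gamma\setminus p\to\G_{\red}$ such that $\gamma_0\cdot\eta$ extends to $\Gamma$ and sends $p$ into $F$. Shrink $\Gamma$ so that it maps into an affine open $\Spec A$ and $p$ is cut out by a function $c$. Spread these data out over a finitely generated subalgebra $C_0\subset L$, and complete along $c=0$. We get $q_0\in Y(C_0)$ and $\gamma_0\in\G_{\red}(C_0((c)))$ such that $\gamma_0\cdot q_0$ is given by a map $A\to C_0[[c]]$ sending $I_F$ into $(c)$.

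The fraction field of $C_0$ is finite over $\kappa(\eta)$. By lifting minimal polynomials, we realize it as the residue field of a finite free local $\cO_{Y,\eta}$-algebra. Spreading this algebra out gives a flat $q\colon\Spec C\to Y\setminus F$ together with a map $C_0\to C/\mathfrak n$ over $Y$, where $\mathfrak n$ is the nilradical. Say $\mathfrak n^s=0$. Since $\G_{\red}$ is smooth, the image of $\gamma_0$ lifts to some $\gamma\in\G(C((c)))$.

Fix finitely many generators of the algebra $A$ and of the ideal $I_F$. For large $a$, the map $\theta$ sends the former into $\Lambda=C[[c]]+c^{-a}\mathfrak n[[c]]$ and the latter into $c\Lambda$. Every product of elements of $\Lambda$ lies in $c^{-as}C[[c]]$. So we may take $N=as$.
\end{proof}

\begin{proposition}\label{prop:closed}
If $X$ is separated, then $\D_{X,Y}\to\lim_n\D_{X,F_n}$ is a closed immersion.
\end{proposition}
\begin{proof}
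We use Noetherian induction on the support of $Y$. If $F$ has full support, then $F_n=Y$ for large $n$ and there is nothing to prove. Otherwise apply Lemma~\ref{lem:arcs}. The image $Y^\circ$ of the flat map $\G\times Q\to Y$ is open, stable and non-empty. Give its complement the structure of a closed stable subscheme $Z\supset F$, with ideal $I$ and infinitesimal neighbourhoods $Z_m$.

By induction, each $\D_{X,Z_m}\to\lim_n\D_{X,F_n\cap Z_m}$ is a closed immersion. Passing to the limit, so is $\lim_m\D_{X,Z_m}\to\lim_n\D_{X,F_n}$. It remains to show that $\D_{X,Y}\to\lim_m\D_{X,Z_m}$ is a closed immersion.

Fix a compatible system $(\varphi_m)$ over a ring $R$. Cover $Y$ by finitely many affine opens $Y_i=\Spec A_i$ with $A_1=A$. Let $B_i(R)$ be the $I$-adic completion of $A_i\otimes R$. It is flat over $A_i$, being the completion of a free module over a Noetherian ring~\cite[Tag~05BC]{SP}. So Theorem~\ref{thm:bhatt}(2) applies to $A_i\otimes R\to B_i(R)$. By Theorem~\ref{thm:bhatt}(1), the system gives points $\phihat_i\in X(B_i(R))$. Since $I\subset I_F$, the map $\theta$ extends continuously to $\theta_R\colon B_1(R)\to(C\otimes R)((c))$. Put
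\[
  \xi=\gamma^{-1}\cdot\theta_R(\phihat_1)\in X\big((C\otimes R)((c))\big).
\]
We impose four conditions in turn. Each is closed on $\Spec R$, and each time we replace $R$ by the corresponding quotient.
\begin{enumerate}
\item[(a)] \emph{The loop $\xi$ is constant}, equal to some $x\colon Q_R\to X$. This is closed by Proposition~\ref{prop:loops}(3) and Lemma~\ref{lem:closed}(1).

\item[(b)] \emph{The map $(g,w)\mapsto gx(w)$ descends along $\G\times Q_R\to Y^\circ_R$}, to some $\varphi^\circ\colon Y^\circ_R\to X$. This is closed by Lemma~\ref{lem:closed}.

\item[(c)] \emph{The maps $\varphi^\circ$ and $\phihat_i$ agree on $\Spec B_i(R)[1/\delta]$ for all $i$ and all $\delta\in I(Y_i)$.} As $X$ is separated, over an $R$-algebra $R'$ this asks that certain elements $b\in B_i(R)$ vanish in $B_i(R')[1/\delta]$. Choose $t$ such that $\delta^t$ kills all $\delta$-power torsion of $A_i$. By flatness, $b$ vanishes there exactly when $\delta^tb=0$ in $B_i(R')$. This means that $\delta^tb$ vanishes in every $(A_i/I^m)\otimes R'$, which is a closed condition.

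\item[(d)] By (c) and Theorem~\ref{thm:bhatt}(2), the maps $\varphi^\circ$ and $\phihat_i$ glue to a map $(Y_i)_R\to X$. \emph{These maps agree on overlaps, and the resulting map $Y_R\to X$ is equivariant.} This is closed by Lemma~\ref{lem:closed}.
\end{enumerate}
Once (a)--(d) hold, we have an element of $\D_{X,Y}(R)$ restricting to $(\varphi_m)$. Conversely, suppose that over some algebra $R'$ over the original ring the system comes from $\varphi\in\D_{X,Y}(R')$. Then $\phihat_i$ is the restriction of $\varphi$, and $\xi=\gamma^{-1}\varphi(\gamma q)=\varphi\circ q$. So (a)--(d) hold over $R'$, and the construction returns $\varphi$. In particular $\varphi$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (1). We may take $k=\kbar$. Renumber the points so that the orbits of $y_1,\ldots,y_s$ are the distinct closed orbits, and let $F$ be their union. By Proposition~\ref{prop:closed} and Lemmas~\ref{lem:fixed} and~\ref{lem:orbit}, the evaluation $\D_{X,Y}\to X^s$ is affine. The projection $X^r\to X^s$ is separated, so (2) follows.

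Now suppose that a closed orbit in $Y_{\kbar}$ misses all the $y_i$, and let $W\subset Y$ be its image. Let $\G$ act trivially on $\A^2$ and put
\[
  X=(Y\times\A^2)\setminus(W\times 0).
\]
By Lemma~\ref{lem:closed}, the maps of the form $z\mapsto(z,a)$ with $a\in\A^2(S)$ form a closed subfunctor of $\D_{X,Y}$. It is isomorphic to $\A^2\setminus0$. The evaluation sends it into the closed affine subscheme $\prod_i(y_i\times\A^2)$ of $X^r$. As $\A^2\setminus0$ is not affine, (2) fails.
\end{proof}

\begin{example}\label{ex:node}
Let $Y=\mathbb P^1/(0\sim\infty)$ with its $\Gm$-action. The node is the only closed orbit. The coordinate cross $\widetilde Y$ is an equivariant \'etale cover of $Y$, and it has no section because $Y$ is proper. Let $X$ be obtained from $\widetilde Y\times\A^2$ by dividing by the relation $\widetilde Y\times_Y\widetilde Y$ over $\A^2\setminus0$ only. Then $X^{\Gm}=\A^2$. The maps $Y\to X$ lying over some $z\mapsto(z,a)$ form a closed subfunctor of $\D_{X,Y}$, isomorphic to $\A^2\setminus0$. So evaluation at the node is not affine.
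\end{example}

\section{Smoothness and universality}\label{sec:smooth}

In this section $k=\kbar$ and $\Gbar$ is an integral affine monoid with zero. Thus $\G$ is smooth, connected and affine. For a finite dimensional $\G$-representation $E$, the space $E^+$ is the linear subspace of those $v$ for which $g\mapsto gv$ extends to $\Gbar$. It is a $\Gbar$-representation.

Take $\lambda$ from Lemma~\ref{lem:kempf}, so that $\lambda(0)=0$. Put
\[
  k[\Gbar]_d=\{f\in k[\Gbar]\mid f(z\lambda(t))=t^df(z)\}.
\]
This is an $\mathbb N$-grading of a finitely generated algebra with $k[\Gbar]_0=k$. So each $k[\Gbar]_d$ is finite dimensional. It is also stable under left translations.

\begin{lemma}\label{lem:cover}
Suppose that $\G$ is not linearly reductive. Then every finite dimensional $\G$-representation $W$ is a quotient of a finite dimensional representation $E$ such that $E^+\to W$ is zero. If $\G$ is reductive, one can achieve $E^+=0$.
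\end{lemma}
\begin{proof}
\emph{Suppose that $\G$ is reductive.} Then $k$ has characteristic $p>0$ and $\G$ is not a torus, so the sum $2\rho$ of the positive roots is non-zero. Replacing $\lambda$ by the product of its Weyl conjugates, we may assume that $\lambda$ is central.

Let $\mathcal B$ be the flag variety, $q$ a power of $p$, and $E_q=H^0(\mathcal B,\omega_{\mathcal B}^{1-q})$. Duality for the relative $q$-Frobenius $\mathrm{Fr}$ identifies $E_q$ with $\mathrm{Hom}(\mathrm{Fr}_*\cO,\cO)$. Evaluation at $1$ gives an invariant functional $E_q\to k$. It is non-zero because $\mathcal B$ is Frobenius split~\cite{MR}. The centre of $\G$ acts trivially on $E_q$, and the socle of $E_q$ is simple of highest weight $2(q-1)\rho$~\cite[II.2.3--2.4]{Jan}.

Put $E=E_q\otimes W$, which surjects onto $W$. Suppose that $E^+$ contains a simple representation $L$. Then $\lambda$ acts on $L$ with a single weight $d$, which is a weight of $W$. Matrix coefficients embed $L^\vee$ in $k[\Gbar]_d$. So $L$ belongs to a finite list independent of $q$. On the other hand, the image of the non-zero map $L\otimes W^\vee\to E_q$ contains the socle. So $2(q-1)\rho$ is a weight of $L\otimes W^\vee$. This is impossible for large $q$.

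\emph{Suppose that $\G$ is not reductive.} We first show that $k[\G]$, with the action by left translations, has no non-zero finite dimensional quotient. This belongs to the theory of integrals~\cite{Sul}, but the proof is short. Choose a central subgroup $\Ga$ of the unipotent radical. The quotient $\Ga\backslash\G$ is affine, so $\G$ is a trivial $\Ga$-torsor over it. Hence, as a $\Ga$-representation, $k[\G]$ is a direct sum of copies of $k[x]$. As $\Ga$ is unipotent, a non-zero finite dimensional quotient would give a non-zero translation invariant functional $\nu$ on $k[x]$. The coefficient of $s^N$ in $\nu((x+s)^{n+N})$ shows that $\binom{n+N}{n}\nu(x^n)=0$ for all $N>0$. Taking $N=1$ in characteristic zero, and $N=p^r>n$ in characteristic $p$, gives $\nu=0$.

Now embed $W^\vee$ in $J=k[\G]^{\oplus r}$. Exhaust $J$ by finite dimensional subrepresentations $W^\vee\subset J_1\subset J_2\subset\cdots$, and put $E_n=J_n^\vee$. Suppose that every map $E_n^+\to W$ is non-zero. Their images form a decreasing chain, so they share a vector $w\neq0$ of some $\lambda$-weight $d$. The lifts of $w$ of weight $d$ in $E_n^+$ form an inverse system of non-empty finite dimensional affine spaces. Such a system has a non-empty limit, so we get a non-zero functional $\mu$ on $J$. Then
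\[
  f\longmapsto\big(g\mapsto\mu(g^{-1}f)\big)
\]
is a non-zero equivariant map $J\to k[\Gbar]_d$. This contradicts the previous paragraph, so some $E_n$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Embed $Z$ as a closed stable subscheme of a finite dimensional $\Gbar$-representation $U$. Its ideal is generated by a finite dimensional subrepresentation $W^\vee\subset k[U]$. So $Z=f^{-1}(0)$ for an equivariant morphism $f\colon U\to W$. Take $E\to W$ from Lemma~\ref{lem:cover} and put
\[
  X=U\times_WE.
\]
A linear section of $E\to W$ identifies the variety $X$ with the affine space $U\times\ker(E\to W)$. The functor $(-)^+$ commutes with fiber products, and $U^+=U$. Since $E^+\to W^+$ is zero, we obtain
\[
  X^+=U\times_{W^+}E^+=Z\times E^+.
\]
So we may take $V=E^+$, which can be made zero when $\G$ is reductive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
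By~\cite[Theorem~1.5]{JS19}, (1) implies (2), and clearly (2) implies (3). Suppose that $\G$ is not linearly reductive. In particular $\dim\Gbar>0$. Apply Theorem~\ref{thm:univ} to
\[
  Z=(\A^1\times0)\cup(0\times\Gbar)\subset\A^1\times\Gbar,
\]
with the trivial action on $\A^1$. Then $X^{\G}=\A^1\times V^{\G}$ is irreducible. The irreducible component $0\times\Gbar\times V$ of $X^+$ does not dominate it, so $\pi_X$ is not flat.
\end{proof}

\begin{thebibliography}{JS21}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall, D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[Bha]{Bha} B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016), arXiv:1404.7483.

\bibitem[BB]{BB} A.~\BB, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[Bri]{Bri} M.~Brion, \emph{On algebraic semigroups and monoids, II}, Semigroup Forum 88 (2014), arXiv:1303.3955.

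\bibitem[Dri]{Dri} V.~Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[FN]{FN} J.~Fogarty, P.~Norman, \emph{A fixed-point characterization of linearly reductive groups}, in: Contributions to Algebra, Academic Press, 1977.

\bibitem[HR]{HR} J.~Hall, D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

\bibitem[HLP]{HLP} D.~Halpern-Leistner, A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[JS19]{JS19} J.~Jelisiejew, {\L}.~Sienkiewicz, \emph{\BB{} decomposition for reductive groups}, J. Math. Pures Appl. 131 (2019), arXiv:1805.11558.

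\bibitem[JS21]{JS21} J.~Jelisiejew, {\L}.~Sienkiewicz, \emph{\BB{} decomposition for reductive groups in positive characteristic}, J. Math. Pures Appl. 152 (2021), arXiv:2006.02315.

\bibitem[LMB]{LMB} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[May]{May} A.~Mayeux, \emph{Algebraic magnetism}, arXiv:2203.08231.

\bibitem[MR]{MR} V.~B.~Mehta, A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985).

\bibitem[Ric]{Ric} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem[Rom]{Rom} M.~Romagny, \emph{Composantes connexes et irr\'eductibles en familles}, Manuscripta Math. 136 (2011).

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sul]{Sul} J.~B.~Sullivan, \emph{Affine group schemes with integrals}, J. Algebra 22 (1972).

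\end{thebibliography}

\end{document}
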